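\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{mainthree}{Theorem~\ref{thm:three}}
\newtheorem*{maintwo}{Theorem~\ref{thm:two}}
\DeclareMathOperator{\cl}{cl}

\newcommand\thmthree{For $h\ge 10$ and $g\in\{5,6\}$, the class of $K_h$-minor-free graphs with girth at least $g$ has clustered chromatic number $3$.}
\newcommand\thmtwo{For $h\ge 3$ and $g\ge 7$, the class of $K_h$-minor-free graphs with girth at least $g$ has clustered chromatic number $2$.}

\begin{document}

\title{Clustered coloring of minor-free graphs with given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring has {\it clustering} $c$ if every monochromatic component has at most $c$ vertices.
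We prove that $K_h$-minor-free graphs with girth at least $5$ are $3$-colorable, and that those with girth at least $7$ are $2$-colorable, with clustering depending only on $h$.
For $h\geq 10$, neither the numbers of colors nor the girth bounds can be lowered.
Previously, four colors was the best general bound for every fixed girth at least $5$, and the second statement was open even for graphs of bounded pathwidth.
This settles all cases of girth at least $5$ that Bria\'nski, Hickingbotham, and Wood left undetermined.
\end{abstract}

\section{Introduction}

We consider finite simple graphs, and our colorings need not be proper.
A {\it monochromatic component} of a colored graph is a component of the subgraph induced by one color class.
A coloring has {\it clustering} $c$ if no monochromatic component has more than $c$ vertices.
The {\it clustered chromatic number} of a class of graphs is the least $r$ such that, for some $c$, every graph in the class has an $r$-coloring with clustering $c$.
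See~\cite{Wood} for a survey.

Dujmovi\'c, Esperet, Morin, and Wood~\cite{DEMW} proved the clustered version of Hadwiger's Conjecture: $K_h$-minor-free graphs have clustered chromatic number $h-1$.
When triangles are forbidden, the number of colors is still linear in $h$~\cite{BHW}.
Once $4$-cycles are forbidden, it no longer grows with $h$.

\begin{thm}[Liu and Wood~\cite{LW}]\label{thm:LW}
The class of $K_h$-minor-free graphs with no $4$-cycles has clustered chromatic number at most $4$.
For graphs of bounded treewidth with no $4$-cycles, the bound is $3$.
\end{thm}

Bria\'nski, Hickingbotham, and Wood~\cite{BHW} studied systematically how girth affects this parameter in minor-closed classes.
They showed that girth $5$ or $6$ can require three colors, and that two colors suffice for $K_h$-minor-free graphs of girth $\Omega(\log h)$.
For constant girth, Theorem~\ref{thm:LW} remained the best general upper bound, and they left the gaps shown in Table~\ref{tab:old}.
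The value for surfaces follows from work of Dvo\v{r}\'ak and Norin~\cite{DN1}.

\begin{table}[h]
\centering
\begin{tabular}{c||c|c|c|c}
girth & surface & pathwidth or treewidth & surface with apices & $K_h$-minor-free\\ \hline\hline
$5,6$ & $2$ & $3$ & $3$ & $3$ or $4$\\
$7,8$ & $2$ & $2$ or $3$ & $2$ or $3$ & $2$, $3$, or $4$\\
$\ge 9$ & $2$ & $2$ or $3$ & $2$ & $2$, $3$, or $4$
\end{tabular}
\caption{Clustered chromatic numbers as recorded in~\cite{BHW}. The width, the number of apices, and $h$ are fixed and large.}\label{tab:old}
\end{table}

We close all of these gaps.

\begin{mainthree}\thmthree\end{mainthree}
\begin{maintwo}\thmtwo\end{maintwo}

Every class in Table~\ref{tab:old} excludes some complete minor, so the values are those in Table~\ref{tab:new}.

\begin{table}[h]
\centering
\begin{tabular}{c||c|c|c|c}
girth & surface & pathwidth or treewidth & surface with apices & $K_h$-minor-free\\ \hline\hline
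$5,6$ & $2$ & $3$ & $3$ & $3$\\
$\ge 7$ & $2$ & $2$ & $2$ & $2$
\end{tabular}
\caption{The exact values.}\label{tab:new}
\end{table}

Our argument has parallels with the work of Choi, Liu, and Oum~\cite{CLO} on the cycles that obstruct improper colorings of planar graphs.
Their obstructions are built from many paths of length $2$ or $3$ with the same ends, which explains the special role of $4$-cycles and $6$-cycles.
With these cycles forbidden, they treat vertices of large degree separately and finish by discharging.
The same paths matter for clustered coloring and for every excluded minor.
When paths of length at most $2$ (or $3$) between given ends are unique, few vertices lie on such paths between precolored vertices or between vertices of large degree.
Those vertices turn out to be the only ones at which a coloring with three (or two) colors can get stuck.

We borrow several techniques.
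The induction on a small precolored set is in the spirit of~\cite{LW}.
Removing small sets whose vertices have few outside neighbors is the island method of Esperet and Ochem~\cite{EO}, and we find such sets as in~\cite{DN1}.
Coloring along a tree-partition goes back to Alon, Ding, Oporowski, and Vertigan~\cite{ADOV}.
The two reducible configurations in Section~\ref{sec:two}, and the idea of deleting a maximal family of them, are adapted from the sparsifiers of Dvo\v{r}\'ak and Norin~\cite{DN2}.

Section~\ref{sec:ext} contains the part of the argument common to both theorems, which are then proved in Sections~\ref{sec:three} and~\ref{sec:two}.
We make no attempt to optimize the clustering.
Two questions remain open.

\begin{problem}
Do $K_h$-minor-free graphs with no $4$-cycles have clustered chromatic number at most $3$?
\end{problem}

\begin{problem}
Do Theorems~\ref{thm:three} and~\ref{thm:two} hold for list coloring?
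\end{problem}

For a vertex set $S$, we write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$.
In a partially colored graph, an edge or path is {\it monochromatic} if all its vertices are colored and have the same color.
A quantity is {\it bounded} if it is at most some function of $h$ alone.

\section{Extending partial colorings}\label{sec:ext}

Fix $h\ge5$ and $r\in\{2,3\}$, and let $\ell=5-r$.
Throughout this section, $G$ is a $K_h$-minor-free graph with girth at least $2\ell+1$, and the colors are $1,\dots,r$.
A path is {\it short} if its length is at most $\ell$.
By the girth condition, two vertices are joined by at most one short path.

A coloring of $X\subseteq V(G)$ is {\it admissible} if, for every vertex outside $X$, some color is missing from its neighbors in $X$.
Both upper bounds are the case $X=\emptyset$ of the following theorem.

\begin{thm}\label{thm:ext}
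There are bounded integers $p$ and $c$ with the following property.
Every admissible coloring of a set $X\subseteq V(G)$ with $|X|\le p$ extends to a coloring of $G$ in which no edge between $X$ and $V(G)\setminus X$ is monochromatic and $G-X$ has clustering $c$.
\end{thm}

We use the following known results.
\begin{enumerate}[(K1)]
\item There is a bounded $d$ such that every $n$-vertex $K_h$-minor-free graph has at most $dn$ edges~\cite{Mader}.
\item For every $\varepsilon>0$ there is $s=s(h,\varepsilon)$ such that every $n$-vertex $K_h$-minor-free graph has a set of at most $\varepsilon n$ vertices whose deletion leaves components with at most $s$ vertices~\cite{AST,LT}.
\item Graphs of bounded Euler genus and bounded diameter have bounded treewidth~\cite{Epp}.
\item Every graph of bounded treewidth and bounded maximum degree has a {\it tree-partition} with parts of bounded size~\cite{DO}. This is a vertex partition indexed by the nodes of a tree, in which each edge lies within a part or joins the parts of adjacent nodes.
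\end{enumerate}
We also need the structure theorem of Robertson and Seymour~\cite{RS}, in the form given by Diestel, Kawarabayashi, M\"uller, and Wollan~\cite[Theorem~4]{DKMW}.
A {\it cell} of an embedded graph is a vertex, an edge, or a face bounded by a triangle.
Its one, two, or three vertices are its {\it corners}.

\begin{thm}[\cite{DKMW,RS}]\label{thm:structure}
For some bounded $k$, the graph $G$ has a rooted tree-decomposition $(B_t)_{t\in V(T)}$ in which adjacent bags share at most $k$ vertices and the following holds for every node $t$.
There is $A_t\subseteq B_t$ with $|A_t|\le k$ such that $G[B_t]-A_t$ is a spanning subgraph of the union of a graph $\Gamma_t$ and at most $k$ disjoint graphs, called vortices, where:
\begin{enumerate}[(i)]
\item $\Gamma_t$ is embedded in a surface of Euler genus at most $k$.
\item Each vortex meets $\Gamma_t$ in vertices $w_1,\dots,w_n$. These lie in this order on the boundary of a closed disc that is otherwise disjoint from $\Gamma_t$, and these discs have disjoint interiors. The vortex has a path-decomposition $P_1,\dots,P_n$ with $w_i\in P_i$ and $|P_i|\le k$.
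\item For each child $t'$ of $t$, the set $(B_t\cap B_{t'})\setminus A_t$ is contained in a set $P_i$ of some vortex or in the set of corners of a cell of $\Gamma_t$.
\end{enumerate}
\end{thm}

A vortex with $n\le 3$ has at most $3k$ vertices and can be moved into $A_t$.
After increasing $k$, we may therefore assume that no cell contains the disc of a vortex.

\subsection{Structural lemmas}

For $S\subseteq V(G)$, let $\cl(S)$ consist of $S$ and the vertices of all short paths with both ends in $S$.
We write $\cl^j$ for the $j$th iterate, and put $\lambda=3d+1$.

\begin{lem}\label{lem:cl}
For every $S\subseteq V(G)$, we have $|\cl(S)|\le\lambda|S|$.
If $W\subseteq V(G)\setminus S$, then $\cl^j(S)\cap W\subseteq\cl^j(N(W))$ for all $j\geq 0$.
\end{lem}
\begin{proof}
A vertex of $\cl(S)\setminus S$ either has two neighbors in $S$ or, when $\ell=3$, is an end of an edge of $G[N(S)]$.
For each vertex of the first kind, choose two neighbors in $S$ and contract the vertex into one of them.
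Distinct vertices yield distinct edges on $S$, so (K1) shows that there are at most $d|S|$ such vertices.
When $\ell=3$, contract instead every vertex of $N(S)$ into a neighbor in $S$.
Since the girth is at least $7$, distinct edges of $G[N(S)]$ become distinct non-loop edges.
So there are at most $d|S|$ of them, and the first statement follows.

For the second statement, use induction on $j$.
Let $v\in W$ lie on a short path with ends in $\cl^{j-1}(S)$.
Follow this path from $v$ in both directions until it ends or leaves $W$.
This gives a short path through $v$ with ends in $\cl^{j-1}(N(W))$.
\end{proof}

The next lemma makes a partial coloring admissible while keeping prescribed edges properly colored.
We call these edges {\it protected}.
A {\it protected neighbor} of a vertex is a neighbor joined to it by a protected edge.

\begin{lem}\label{lem:close}
Let $S\subseteq V(G)$ be colored, and let $\alpha$ be a color.
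Protect some edges between $S$ and $V(G)\setminus S$, so that for each vertex outside $S$, some color is missing from its protected neighbors.
Then the coloring extends to an admissible coloring of a subset of $\cl^3(S)$ in which no protected edge is monochromatic.
Moreover, a vertex outside $S$ receives $\alpha$ only if all other colors appear on its protected neighbors.
\end{lem}
\begin{proof}
We may assume $\alpha=r$.
Each step below is applied simultaneously to all uncolored vertices that qualify.

Suppose $r=3$.
First give color $3$ to the vertices with protected neighbors of colors $1$ and $2$.
Next give color $2$ to the vertices with a protected neighbor of color $1$ and a neighbor of color $3$.
These have no protected neighbor of color $2$, as they were not colored in the first step.
Finally, give color $1$ to the vertices with neighbors of colors $2$ and $3$.
These have no protected neighbor of color $1$, as they were not colored in the second step.
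The $j$th step stays within $\cl^j(S)$, and in the end no uncolored vertex has neighbors of both colors $2$ and $3$.

Suppose $r=2$.
First give color $2$ to the vertices of $\cl(S)$ with a protected neighbor of color $1$, and let $S_1$ be the set now colored.
No uncolored vertex $v$ has both a protected neighbor of color $1$ and a neighbor $u$ of color $2$.
Indeed, $u$ would be in $S\cup N(S)$, and as $G$ has no triangles, this would put $v$ in $\cl(S)$.
Next give color $1$ to the vertices of $\cl(S_1)$ with a neighbor of color $2$.
By what we just saw, no protected edge becomes monochromatic.
A vertex still uncolored and with neighbors of both colors would lie on a path of length $2$ or $3$ with ends in $S_1$.
It would then have been colored in the second step, so there is no such vertex.
\end{proof}

\subsection{Reduction to one bag}\label{sec:bag}

We prove Theorem~\ref{thm:ext} with $p=(2k+8)\lambda^7$, by induction on $|V(G)\setminus X|$.
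None of the bounds below depends on $c$, and we take $c$ to be at least as large as all of them.
We may assume that there is a vertex $x_0\notin X$.

Take a decomposition as in Theorem~\ref{thm:structure}.
For each vertex of $X\cup\{x_0\}$, choose a node whose bag contains it.
Add the root, and let $M$ be the closure of this set of nodes under least common ancestors.
Then $|M|$ is bounded, and each component of $T-M$ has at most two neighbors in $M$.
Let $Z$ be the union of the following sets:
\begin{itemize}
\item $X\cup\{x_0\}$ and the sets $A_t$ for $t\in M$;
\item $B_t\cap B_{t'}$ for each edge $tt'$ of $T$ such that $t\in M$ and the component of $T-tt'$ containing $t'$ meets $M$.
\end{itemize}
The size of $Z$ is bounded.
Give each vertex of $Z\setminus X$ a color missing from its neighbors in $X$.
Then apply Lemma~\ref{lem:close} to $Z$, protecting the edges with an end in $X$.
We obtain an admissible coloring of a set $A$ with $Z\subseteq A\subseteq\cl^3(Z)$, in which no edge between $X$ and $A\setminus X$ is monochromatic.
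The size of $A$ is bounded.

A {\it lobe} is the vertex set of a component of $G-\bigcup_{t\in M}B_t$.
Every lobe $W$ satisfies $|N(W)|\le 2k$, and $A\cap W\subseteq\cl^3(N(W))$ by Lemma~\ref{lem:cl}.
If $N(W)\not\subseteq Z$, then $N(W)\subseteq B_t\cap B_{t'}$ for a unique $t\in M$ and some child $t'$ of $t$.
In this case $W$ is a lobe {\it at $t$}.
Let $R_t$ be the set of vertices outside $A$ that lie in $B_t$ or in a lobe at $t$.
By the choice of $Z$, the sets $R_t$ for $t\in M$ and the sets $W\setminus A$ for lobes with $N(W)\subseteq Z$ partition $V(G)\setminus A$.
No edge joins two of these sets.

Given a partial coloring, a {\it pocket} is a set $C\subseteq V(G)\setminus A$ such that $N(C)$ is colored, at most $p$ vertices of $C\cup N(C)$ are colored, and the coloring is admissible in $G[C\cup N(C)]$.
Since $x_0\in A$, the induction hypothesis applies to this subgraph.
It colors the rest of the pocket without enlarging any existing monochromatic component.
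If $N(W)\subseteq Z$, then $W\setminus A$ is already a pocket.
It therefore suffices to prove the following for each $t\in M$.
\begin{enumerate}
\item[$(\star)$] The coloring of $A$ extends to a subset of $R_t$ so that no edge between $A$ and $R_t$ is monochromatic, the monochromatic components in $R_t$ have bounded size, and the uncolored vertices of $R_t$ are covered by disjoint pockets contained in $R_t$.
\end{enumerate}

Fix $t\in M$ and write $\Gamma=\Gamma_t$.
From now on, all lobes are lobes at $t$.
A lobe $W$ is {\it tame} if it is disjoint from $\cl(A)$ and $N(W)\setminus A_t$ consists of corners of one cell, which we fix and call the cell of $W$.
All other lobes are {\it wild}.
Only boundedly many wild lobes meet $\cl(A)$, and every other wild lobe has $N(W)\setminus A_t$ inside some set $P_i$.

For a wild lobe $W$, let $S_W=N(W)\cup(A\cap W)$.
The {\it core} of $W$ is $(\cl(S_W)\cap W)\setminus A$.
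Note that $\cl(S_W)\subseteq\cl^4(N(W))$.
Let $Q$ be the set of vertices outside $A$ that lie in a vortex, in a core, or in $N(W)$ for a wild lobe $W$.

For a tame lobe $W$, let $U(W)=N(W)\setminus A$, so $|U(W)|\le3$.
Let $L(W)$ be the set of vertices of $W$ with at least three neighbors in $N(W)$.
A vertex of $W$ has at most one neighbor in $A$, so each vertex of $L(W)$ has at least two neighbors in $U(W)$.
Hence any two vertices of $L(W)$ have a common neighbor in $U(W)$.
By the girth condition, $L(W)$ is independent and $|L(W)|\le3$.

Let $\Lambda_0$ be obtained from $\Gamma-A$ by deleting the edges not in $G$ and adding, for each tame lobe $W$, the vertices of $L(W)$ with their edges to $U(W)$.
We embed $\Lambda_0$ as follows.
If $x\in L(W)$ has exactly two neighbors $u,v$ in $U(W)$, then $uv\notin E(G)$, and we draw the path $uxv$ along the edge $uv$ of $\Gamma$.
If $x$ has three neighbors in $U(W)$, we draw it inside the cell of $W$.
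No edge or face of $\Gamma$ is used twice, since $G$ has no $4$-cycles.
Every edge of $G[V(\Lambda_0)\cup Q]$ with an end outside $Q$ belongs to $\Lambda_0$.

A {\it skeleton} is an induced subgraph $\Lambda$ of $\Lambda_0$ that contains $Q\cap V(\Lambda_0)$.
For a skeleton $\Lambda$, put $Y=V(\Lambda)\cup Q$, and let $G^+[Y]$ be obtained from $G[Y]$ by making each core a clique.
A coloring of $Y$ is {\it tidy} if no edge between $A$ and $Y$ is monochromatic and $G^+[Y]$ has bounded clustering.

\subsection{Coloring a sparse skeleton}

Let $I=N(A)\setminus\cl(A)$.
Each vertex of $I$ has exactly one neighbor in $A$.
For a subgraph $\Lambda'$ of $\Lambda_0$, define
\[
\sigma(\Lambda')=r|V(\Lambda')|-|E(\Lambda')|-|I\cap V(\Lambda')|.
\]
A skeleton is {\it sparse} if $\sigma(\Lambda')\ge\delta|V(\Lambda')|-\kappa$ for all its induced subgraphs $\Lambda'$, where $0<\delta\le1$ and both $1/\delta$ and $\kappa$ are bounded.

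\begin{lem}\label{lem:skeleton}
If $\Lambda$ is a sparse skeleton, then $Y=V(\Lambda)\cup Q$ has a tidy coloring.
\end{lem}
\begin{proof}
Let $\varepsilon=\delta/10$.
Choose bounded $\theta$ and $s$ so that $s>2\kappa/\delta$, so that $s$ satisfies (K2) for $\varepsilon/2$, and so that $\lambda(|A|+2dn/\theta)\le\varepsilon n/2$ for all $n>s$.

\medskip\noindent{\it Step 1: finding a set to remove.}
Let $Y'\subseteq Y$ have $n>s$ vertices.
Let $H$ consist of $A$ and the vertices of degree greater than $\theta$ in $G[Y']$.
We claim that there is a nonempty set $S\subseteq Y'\setminus\cl(H)$ such that either
\begin{enumerate}[(a)]
\item $S$ is a single vertex of $Q$, or
\item $S\cap Q=\emptyset$, $|S|\le s$, and each vertex of $S$ has at most $r-1$ neighbors in $(A\cup Y')\setminus S$.
\end{enumerate}
We may assume that $Q\cap Y'\subseteq\cl(H)$, as otherwise (a) is available.
By (K1) and Lemma~\ref{lem:cl}, $|\cl(H)|\le\varepsilon n/2$.
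By (K2), there is a set $F_0$ with $\cl(H)\cap Y'\subseteq F_0\subseteq Y'$ and $|F_0|\le\varepsilon n$ such that the components of $G[Y'\setminus F_0]$ have at most $s$ vertices.
Starting from $F=F_0$, repeatedly add to $F$ a vertex of $Y'$ with at least $r$ neighbors in $A\cup F$.
If this stops with $F\ne Y'$, then any component of $G[Y'\setminus F]$ satisfies (b).

Suppose instead that $F=Y'$ in the end, and let $\Lambda'$ be the subgraph of $\Lambda$ induced by $Y'\cap V(\Lambda)$.
Each added vertex lies in $\Lambda'$, as do its edges to $Y'$.
If it has a neighbor in $A$, then it belongs to $I$.
Thus $|E(\Lambda')|+|I\cap V(\Lambda')|\ge r(n-|F_0|)$, and so $\sigma(\Lambda')\le3\varepsilon n=0.3\delta n$.
Sparsity gives $\sigma(\Lambda')\ge0.9\delta n-\kappa$, a contradiction.

\medskip\noindent{\it Step 2: the coloring.}
Let $Y_1=Y$.
While $|Y_i|>s$, let $H_i$ and $S_i$ be given by Step~1 for $Y_i$, and put $Y_{i+1}=Y_i\setminus S_i$.
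Let $S_m=Y_m$ be the final set.
Note that $H_1\supseteq H_2\supseteq\cdots$, and that for $i<m$ each vertex of $S_i$ has at most one neighbor in $H_i$.

Let $J$ be obtained from $G^+[Y]$ by deleting the edges of $G$ between $S_i$ and $H_i$, for all $i<m$.
Then $J$ has bounded maximum degree.
Indeed, given $v\in Y$, let $i$ be the first index with $i=m$ or $v\notin H_i$.
Each neighbor of $v$ in $J$ either shares a core with $v$ or is one of its at most $\max\{\theta,s\}$ neighbors in $G[Y_i]$.

Call a vertex $v\in S_i$ with $i<m$ {\it steered} if $v\in Q\cup N(Q)$ and, in the case $r=2$, it has no neighbor in $H_i$.
Let $\psi:Y\to\{1,\dots,r\}$ be a function to be chosen later.
Give each vertex of $S_m$ a color missing from its neighbors in $A$.
Then color $S_{m-1},\dots,S_1$ in this order, treating $v\in S_i$ as follows.
\begin{itemize}
\item If $v$ is steered, it avoids $\psi(v)$ and the color of its neighbor in $H_i$, if there is one.
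\item If $v\in Q$ is not steered, it avoids the color of its neighbor in $H_i$.
\item If $v\notin Q$ is not steered, it avoids the colors of its neighbors in $(A\cup Y_i)\setminus S_i$.
\end{itemize}
At most $r-1$ colors are excluded in each case.
No edge between $A$ and $Y$ is monochromatic, and every monochromatic edge of $G^+[Y]$ lies in $J$.

We claim that the monochromatic components of the subgraph of $J$ induced by the unsteered vertices have size at most some bounded $s^*$, whatever $\psi$ is.
Let $uv$ be a monochromatic edge of $G$ with unsteered ends $u\in S_i$ and $v\in S_j$, where $i\le j<m$.
Suppose $i<j$.
Then $u\in Q$ by the third rule, and $v\notin H_i$.
As neither end is steered, $r=2$, and $u$ and $v$ have neighbors $u'\in H_i$ and $v'\in H_j\subseteq H_i$.
The path $u'uvv'$ puts $u$ in $\cl(H_i)$, a contradiction.
Hence $i=j$, and $S_i$ is of type~(b).
So once $S_m$ is deleted, each of these components lies within one set $S_i$ or one core.
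Since $|S_m|\le s$ and $J$ has bounded degree, the claim follows.

\medskip\noindent{\it Step 3: choosing $\psi$.}
Let $Y^*$ be the set of vertices at distance at most $s^*+1$ from $Q$ in $G[Y]$.
Every monochromatic component of $J$ containing a steered vertex lies in $Y^*$.

We show that $J[Y^*]$ has bounded treewidth, by a standard argument (see~\cite{Grohe}).
Take the subgraph of $\Lambda$ induced by $Y^*\cap V(\Lambda)$.
In the disc of each vortex, add the path $w_1\dots w_n$ and a new vertex adjacent to all of $w_1,\dots,w_n$.
Only boundedly many vertices of $Q\cap V(\Lambda)$ lie outside the vortices.
So the resulting embedded graph is covered by boundedly many balls of bounded radius, and (K3), applied to its components, gives a tree-decomposition of bounded width.
Replace each $w_i$ by $P_i$ in every bag.
For each wild lobe with $N(W)\setminus A_t\subseteq P_i$, attach a new bag consisting of $P_i$ and the core of $W$.
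Add the cores of the boundedly many other wild lobes to all bags.
Restricted to $Y^*$, this is a tree-decomposition of $J[Y^*]$ of bounded width.

Take a tree-partition of $J[Y^*]$ as in (K4), root its tree, and let the {\it level} of a vertex be the depth of its part.
For $v\in Y^*$ of level $j$, let $\psi(v)\equiv\lfloor j/(s^*+1)\rfloor\pmod r$.
Elsewhere $\psi$ is arbitrary.
Thus the levels form bands of $s^*+1$ consecutive levels, and $\psi$ is constant on each band.

Let $J'\subseteq J[Y^*]$ be a monochromatic component, of color $\beta$.
Its vertices with $\psi(v)=\beta$ are unsteered.
Hence $J'$ cannot meet both the first and the last level of a band on which $\psi=\beta$, since it would then contain a path of at least $s^*+1$ unsteered vertices.
So $J'$ meets boundedly many levels.
Each part has bounded size and has neighbors in boundedly many parts, so $J'$ has bounded size.
\end{proof}

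\subsection{Coloring the lobes}

\begin{lem}\label{lem:lobes}
Let $\Lambda$ be a skeleton and $Y=V(\Lambda)\cup Q$.
Let $D$ be the union of the vertex sets of those components of $G[R_t\setminus Y]$ that contain a vertex of $\Lambda_0$.
Every tidy coloring of $Y$ extends to a coloring that satisfies $(\star)$ with $R_t\setminus D$ in place of $R_t$.
\end{lem}
\begin{proof}
The sets $C_W=W\setminus(A\cup Y\cup D)$, over all lobes $W$, partition $R_t\setminus(Y\cup D)$, and $N(C_W)\subseteq A\cup Y$.
For each $W$, we apply Lemma~\ref{lem:close} in $G[C_W\cup N(C_W)]$ with $S=N(C_W)$.
If $W$ is wild, then $N(C_W)\subseteq\cl^4(N(W))$.
If $W$ is tame, then $N(C_W)\subseteq N(W)\cup L(W)$.
In both cases $C_W$ becomes a pocket, by the choice of $p$.
It remains to specify the protected edges and the color $\alpha$.

If $W$ is wild, protect all edges between $S_W$ and $C_W$, and choose $\alpha$ arbitrarily.
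By the definition of the core, each vertex of $C_W$ has at most one protected neighbor.

For tame lobes, order $V(\Gamma)$ so that each vertex has boundedly many earlier neighbors in $\Gamma$; this is possible since the genus is bounded.
Place the vertices of the sets $L(W)$ last.
Each vertex then shares a set $U(W)\cup L(W)$ with only boundedly many earlier vertices.
Let $W$ be tame, and consider an edge $uz$ with $u\in N(C_W)$ and $z\in C_W$.
Protect it unless $u\notin A$ and some short path beginning with $u,z$ ends in $A$ or at a vertex of $N(C_W)\setminus A$ earlier than $u$.
Short paths are determined by their ends, so each $u$ has boundedly many unprotected edges over all tame lobes together.

Each vertex of $C_W$ has at most one protected neighbor, since $W\cap\cl(A)=\emptyset$.
For the same reason, when $r=2$ no two adjacent vertices of $C_W$ both have a protected neighbor.
Let $\alpha$ be the color appearing at least twice on $U(W)\cap Y$ if there is one, and arbitrary otherwise.

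We claim that no path of color $\alpha$ has both ends in $N(C_W)$ and a nonempty interior contained in $C_W$.
If $r=3$, then $\alpha$ is not used in $C_W$.
If $r=2$, then each vertex of color $\alpha$ in $C_W$ has a protected neighbor of the other color.
So the path has a single internal vertex $z$, and $z$ has three neighbors in $N(W)\cup L(W)$.
As $z\notin L(W)$, one of them is a vertex $x\in L(W)$.
Since $G$ has no $4$-cycles, $x$ is the only neighbor of $z$ in $L(W)$.
Since $G$ has no triangles, $z$ has at most one neighbor in $U(W)$, and that neighbor is not adjacent to $x$.
So $z$ has one neighbor in $U(W)$ and one in $A$.
Then $x$ has only two neighbors in $U(W)$, so it too has a neighbor in $A$.
This puts $z$ in $\cl(A)$, a contradiction.

No edge between $A$ and $R_t$ is monochromatic, and each colored vertex of $R_t$ has boundedly many neighbors of its own color.
So it suffices to bound the length of a monochromatic path $P$ in $R_t$.
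Let $Y^-$ be $Y$ with all the sets $L(W)$ removed.
A subpath of $P$ that avoids $Y^-$ lies in one lobe and has at most $p+3$ vertices.

Now consider a subpath of $P$ with ends in $Y^-$ and a nonempty interior that avoids $Y^-$.
The interior lies in a lobe $W$.
If $W$ is wild, then both ends lie in its core, so they are adjacent in $G^+[Y]$.
If $W$ is tame, then both ends lie in $U(W)$, so $P$ has the color $\alpha$ chosen for $W$.
By the claim, the subpath then lies in $G[Y]$.
Hence $V(P)\cap Y^-$ lies in a single monochromatic component of $G^+[Y]$, and $P$ has bounded length.
\end{proof}

\section{Clustered $3$-partitions}\label{sec:three}

This section is devoted to our first main result.

\begin{thm}\label{thm:three}\thmthree\end{thm}

We begin with the lower bound, which is due to Bria\'nski, Hickingbotham, and Wood~\cite{BHW}, and include a construction for completeness.
Like the $6$-cycle obstructions in~\cite{CLO}, it contains many paths of length $3$ with the same ends.

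\begin{lem}\label{lem:lower}
For every $c$, some $K_{10}$-minor-free graph with girth at least $6$ has no $2$-coloring with clustering $c$.
\end{lem}
\begin{proof}
Start with seven isolated vertices, called hubs.
For each set of four hubs, add a path on $(4c+1)(c+1)$ vertices.
Join each vertex of the path to one of the four hubs, taking the hubs in cyclic order.
Deleting the hubs leaves a forest, so there is no $K_{10}$ minor.
A cycle through exactly one hub has length at least $6$.
So does a cycle through several hubs, since hubs are at distance at least $3$ from each other.

In a $2$-coloring with clustering $c$, some four hubs have the same color.
Their path has at most $4c$ vertices of that color, so it has more than $c$ consecutive vertices of the other color, a contradiction.
\end{proof}

Together with Lemma~\ref{lem:lower}, the next statement gives Theorem~\ref{thm:three}.

\begin{thm}\label{thm:upper3}
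Every $K_h$-minor-free graph with girth at least $5$ has a $3$-coloring with bounded clustering.
\end{thm}
\begin{proof}
We verify $(\star)$ for $r=3$.
An $n$-vertex subgraph $\Lambda'$ of $\Lambda_0$ has girth at least $5$, so by Euler's formula it has at most $\frac53(n+k)$ edges.
Therefore
\[
\sigma(\Lambda')\ge3n-\tfrac53(n+k)-n=\tfrac13n-\tfrac53k,
\]
and $\Lambda_0$ is a sparse skeleton.
Apply Lemmas~\ref{lem:skeleton} and~\ref{lem:lobes} to $\Lambda_0$.
Since $D=\emptyset$, we obtain $(\star)$, and hence Theorem~\ref{thm:ext} for $r=3$.
\end{proof}

\section{Clustered $2$-partitions}\label{sec:two}

We now turn to our second main result.

\begin{thm}\label{thm:two}\thmtwo\end{thm}

Long paths show that two colors are necessary, so it remains to prove the following.

\begin{thm}\label{thm:upper2}
Every $K_h$-minor-free graph with girth at least $7$ has a $2$-coloring with bounded clustering.
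\end{thm}

We keep the notation of Section~\ref{sec:ext}, with $r=2$, and verify $(\star)$.
This time $\Lambda_0$ need not be sparse.
For example, it may be a square grid with every edge subdivided by a vertex of $I$.
We will delete two kinds of reducible parts from $\Lambda_0$, and then show by discharging that the rest is sparse.

\subsection{Structural lemmas}

No vertex of $I$ has a neighbor in $N(A)$; in particular, $I$ is independent.
Every vertex outside $A$ has at most $|A|$ neighbors in $I$, since there are no $4$-cycles.
Every cycle of $\Lambda_0$ has at least four vertices outside $I$, and we call it {\it tight} if it has exactly four.
A tight cycle has length $7$ or $8$, so it has no chord.
Each of its four vertices outside $I$ has a neighbor in $I$ on the cycle, and therefore has no neighbor in $A$.

We {\it mark} boundedly many faces of $\Lambda_0$.
First, mark the faces containing the interior of the disc of a vortex.
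Second, for each vertex of $\Gamma$ that lies in $\cl(A)$ or has a neighbor in a wild lobe meeting $\cl(A)$, mark one face whose closure contains it.
Now every vertex of $\Gamma$ in $Q\cup\cl(A)$ lies in the closure of a marked face.

A closed disc $\Delta$ is {\it clean} if it is bounded by a tight cycle $K$ and contains no marked face.
Let $D_\Delta$ be the set of vertices that can be reached in $G-A_t-V(K)$ from a vertex of $\Lambda_0$ in the interior of $\Delta$.
By definition, $N(D_\Delta)\subseteq V(K)\cup A_t$.

\begin{lem}\label{lem:inside}
If $\Delta$ is clean, then $D_\Delta\subseteq R_t\setminus(Q\cup\cl(A))$, and every vertex of $\Lambda_0$ in $D_\Delta$ lies in the interior of $\Delta$.
\end{lem}
\begin{proof}
By the marking, no vertex of $\Gamma$ in $Q\cup\cl(A)$ lies in the interior of $\Delta$.
The vertices of $\Gamma$ in $A$ are not on $K$ either, so they lie outside $\Delta$.

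For a tame lobe $W$, the set $O_W=(N(W)\setminus A_t)\cup L(W)$ is drawn in the closure of the cell of $W$.
We claim that if $O_W$ meets the interior of $\Delta$, then $O_W\subseteq\Delta$.
This is clear if the cell is a vertex, or is an open edge or open face disjoint from $K$.
If the cell is an edge along which $K$ runs, then $O_W\subseteq V(K)$.
If the cell is a face that $K$ enters, then $K$ contains two corners and a vertex $x$ adjacent to all three corners.
In this case $L(W)\subseteq\{x\}$, as there are no $4$-cycles, so at most one vertex of $O_W$ is off $K$.
This proves the claim.

Let $D'$ consist of the vertices of $\Lambda_0$ in the interior of $\Delta$, together with $W\setminus V(K)$ for each tame lobe $W$ such that $O_W$ meets that interior.
By the claim, $D'$ has the properties asserted for $D_\Delta$.
A vertex of $\Gamma$ in the interior of $\Delta$ is not in $Q\cup A$.
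So each of its neighbors in $G-A_t$ is either a neighbor in $\Gamma$, which lies in $\Delta$, or a vertex of a tame lobe.
Together with the claim, this gives $N(D')\subseteq V(K)\cup A_t$.
Hence $D_\Delta\subseteq D'$.
\end{proof}

Starting from $\Lambda_0$, repeat the following for as long as possible.
If the current graph contains the boundary of a clean disc and has a vertex in the interior of that disc, delete all vertices in that interior.
The resulting graph $\Lambda_1$ is a skeleton.
A face of $\Lambda_1$ is {\it good} if its closure is a clean disc, and we identify the face with this disc.

By construction, every clean disc whose boundary lies in $\Lambda_1$ is a good face.
Every deleted vertex lies in a good face, because an emptied disc remains a face until it is contained in a disc emptied later.
Let $Y=V(\Lambda_1)\cup Q$, and let $D$ be as in Lemma~\ref{lem:lobes}.
By Lemma~\ref{lem:inside}, $D$ is the disjoint union of the sets $D_\Delta$ over all good faces $\Delta$, and no edge joins two of these sets.

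Call an extension of a partial coloring {\it harmless} if the following hold.
\begin{itemize}
\item No edge between $A$ and a newly colored vertex is monochromatic.
\item The newly colored vertices induce monochromatic components of bounded size.
\item Each previously colored vertex has boundedly many newly colored neighbors of its own color.
\item No monochromatic path with a nonempty, newly colored interior joins two previously colored vertices.
\end{itemize}
A harmless extension keeps the clustering bounded.

\begin{lem}\label{lem:faces}
Every coloring that includes $A\cup Y$ and leaves $D$ uncolored has a harmless extension to a subset of $D$ after which $D_\Delta$ is a pocket for each good face $\Delta$.
\end{lem}
\begin{proof}
Let $\Delta$ be a good face with boundary $K$, and let $v_1,v_2,v_3,v_4$ be the vertices of $K$ outside $I$, in cyclic order.
No vertex of $D_\Delta$ has two neighbors on $K$, as this would give a cycle of length at most $6$.

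Define $E\subseteq V(K)$ as follows.
If $v_1$ and $v_3$ have different colors, put the one of color $1$ in $E$.
If $v_2$ and $v_4$ have different colors, put the one of color $2$ in $E$.
For $v\in E$, let $B(v)=\{v\}$.
For $v\in V(K)\setminus E$, let $B(v)$ consist of $v$ and those of its neighbors in $D_\Delta\cap I$ whose neighbor in $A$ is colored differently from $v$.
Give all vertices of $B(v)$ the color of $v$.

Among the edges going to the uncolored vertices of $D_\Delta$, protect the following:
\begin{itemize}
\item all edges from $A$;
\item all edges from $B(v)$, for $v\in V(K)\setminus E$;
\item the edges $vz$ with $v\in E$ such that $z$ is neither in $I$ nor adjacent to a vertex of $I$.
\end{itemize}

Suppose that an uncolored vertex $z$ has protected neighbors of both colors.
They are not both in $A$, since $z\notin\cl(A)$.
Suppose that one is in $A$ and the other is in $B(v)$.
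Then $z\in I$, so the other neighbor is $v$ itself and $v\notin E$.
But then $z\in B(v)$, a contradiction.

So the two neighbors lie in $B(v)$ and $B(v')$, where $v$ and $v'$ have different colors.
This gives a path from $v$ to $v'$ through $D_\Delta$ of length $3$ or $4$.
Hence $v$ and $v'$ are at distance at least $3$ on $K$.
If one of them is in $I$, then the path has length $3$, so they are antipodal on an $8$-cycle.
Then both are in $I$, which makes both adjacent to $z$, a contradiction.
Therefore $\{v,v'\}$ is $\{v_1,v_3\}$ or $\{v_2,v_4\}$, and we may assume that $v\in E$.
As $vz$ is protected, $z$ has no neighbor in $I$.
So $z$ is adjacent to both $v$ and $v'$, again a contradiction.

We may thus apply Lemma~\ref{lem:close} in $G[D_\Delta\cup N(D_\Delta)]$.
The colored set stays within $\cl^4(N(D_\Delta))$ and $|N(D_\Delta)|\le k+8$, so $D_\Delta$ becomes a pocket.

For $v\in V(K)\setminus E$, no monochromatic edge leaves $B(v)$ except along an edge from $v$ to a vertex outside $D_\Delta$.
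Since the vertices of $E$ have distinct colors, no monochromatic path through $D_\Delta$ joins two vertices of $K$.
Finally, every monochromatic edge from $v\in V(K)$ into $D_\Delta$ is the first edge of a short path from $v$ to $A$.
So $v$ has at most $|A|$ such edges over all good faces together, and the extension is harmless.
\end{proof}

Let $\Lambda'$ be an induced subgraph of $\Lambda_1$.
A vertex $v\in V(\Lambda')\setminus I$ is {\it flat in $\Lambda'$} if every face of $\Lambda'$ incident with $v$ is a good face of $\Lambda_1$, and every neighbor of $v$ in $\Lambda'$ that lies in $I$ has degree $2$ in $\Lambda'$.
In that case, $v$ and these neighbors are incident only with good faces.
So they have the same edges in $\Lambda'$ as in $\Lambda_1$, and none of them lies in $Q$.
Each edge of $\Lambda'$ at $v$ leads, directly or through a vertex of $I$, to a vertex outside $I$.
We call that vertex a {\it partner} of $v$.

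A {\it patch} is a vertex set of one of the following two types, where flatness, degrees, and neighbors refer to $\Lambda_1$:
\begin{itemize}
\item a flat vertex of degree at most $3$, together with its neighbors in $I$;
\item four flat vertices of degree $4$ on one good face, together with their neighbors in $I$.
\end{itemize}
Fix a maximal family of disjoint patches with no edge between any two of them.
Let $\Lambda_2$ be the skeleton obtained from $\Lambda_1$ by deleting these patches.

\begin{lem}\label{lem:patch}
Every tidy coloring of $V(\Lambda_2)\cup Q$ extends to a tidy coloring of $Y$.
\end{lem}
\begin{proof}
Give each vertex of $I$ in a patch the color not used on its neighbor in $A$.
The flat vertices have no neighbors in $A$, since they lie on tight cycles.
In a patch of the first type, give the flat vertex a color that appears on at most one of its partners.

In a patch of the second type, the four flat vertices are cyclically partners of one another, and by the girth condition opposite ones are not partners.
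So each has two partners outside the patch.
If these have the same color, give the flat vertex the other color; otherwise call it {\it mixed}.
If exactly two vertices are mixed, give them different colors.
If at least three are mixed, color them so that the four flat vertices alternate in color.
A single mixed vertex is colored arbitrarily.

In both types, each monochromatic component of the patch has at most one monochromatic edge to the rest of $Y$.
A patch has at most $16$ vertices.
Finally, consider a vertex $u\in Y$ outside the patches that has a neighbor in a patch, and note that $u\notin I$.
Every edge from $u$ to a patch lies on a good face, and every good face at $u$ contains an edge from $u$ to $I$.
So $u$ has at most $4|A|$ neighbors in patches.
The extension is therefore harmless in $G^+[Y]$.
\end{proof}

\subsection{Discharging}

\begin{lem}\label{lem:sparse}
The skeleton $\Lambda_2$ is sparse.
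\end{lem}

Let $\Lambda'$ be an induced subgraph of $\Lambda_2$, and let $n'$ be the number of its vertices outside $I$.
We will show that
\begin{equation}\label{eq:goal}
\sigma(\Lambda')\ge n'/448-\kappa
\end{equation}
for some bounded $\kappa$.
This implies Lemma~\ref{lem:sparse}.
Indeed, if $\Lambda'$ has $i$ isolated vertices in $I$, then deleting them lowers $\sigma$ by exactly $i$, and $|V(\Lambda')|\le i+(|A|+1)n'$.

Deleting a vertex of degree at most $1$ does not increase $\sigma(\Lambda')-n'/448$.
So in proving~\eqref{eq:goal}, we may assume that $\Lambda'$ is nonempty and has minimum degree at least $2$.
From now on, degrees, faces, and flatness refer to $\Lambda'$.
A face of $\Lambda'$ is {\it bad} if it is not a good face of $\Lambda_1$.

For a face $f$, let $w(f)$ be the number of occurrences of vertices outside $I$ on the boundary walks of $f$.
Every boundary walk contains a cycle, so $w(f)\ge4$.
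If $w(f)=4$, then $f$ has a single boundary walk of length at most $8$, which must be a tight cycle.
Such a face is bad only if it is not a disc or contains a marked face.
At most $k$ faces bounded by a single cycle fail to be discs.
Hence the number $b$ of bad faces with $w(f)=4$ is bounded.

In the following sums, $v$ ranges over the vertices of $\Lambda'$ outside $I$, $x$ over its vertices in $I$, and $f$ over its faces.
Put $\tau=\sum_x(\deg x-2)+\sum_f(w(f)-4)$.
Since $\sum_fw(f)=\sum_v\deg v$, Euler's formula gives
\[
\sum_v(\deg v-4)+2\sum_x(\deg x-2)+\sum_f(w(f)-4)\le4k.
\]
Also, $2\sigma(\Lambda')=-\sum_v(\deg v-4)-\sum_x(\deg x-2)$.
It follows that
\[
\sum_v(\deg v-4)\le4k-\tau\qquad\text{and}\qquad\tau\le2\sigma(\Lambda')+4k.
\]
Assign the initial charges
\[
\mu(v)=\deg v-4,\qquad\mu(x)=15(\deg x-2),\qquad\mu(f)=15(w(f)-4).
\]
Their sum is at most $4k+14\tau\le28\sigma(\Lambda')+60k$.

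Call a vertex outside $I$ {\it rich} if it is not flat or has degree at least $5$.
We redistribute the charge by three rules.
\begin{enumerate}[(R1)]
\item A bad face sends $3$ to each vertex outside $I$, once for each occurrence on its boundary walks.
\item A vertex of $I$ with degree at least $3$ sends $3$ to each neighbor.
\item For each good face incident with a rich vertex, the rich vertex sends $\frac1{16}$ to each of the other three vertices outside $I$ on that face.
\end{enumerate}

\begin{claim}\label{claim:faces}
The bad faces with $w(f)=4$ have final charge $-12$.
All other faces, and all vertices in $I$, have nonnegative final charge.
\end{claim}
\begin{proof}
A bad face ends with $15(w(f)-4)-3w(f)=12(w(f)-5)$.
A vertex $x\in I$ of degree at least $3$ ends with $12\deg x-30>0$.
Good faces and vertices of $I$ with degree $2$ keep their charge $0$.
\end{proof}

\begin{claim}\label{claim:vertices}
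Every vertex $v$ outside $I$ has final charge at least $\frac1{16}$.
\end{claim}
\begin{proof}
By (R3), $v$ sends at most $\frac3{16}\deg v$.
If $v$ is not flat, then it receives at least $3$ by (R1) or (R2), and ends with at least $\frac{13}{16}\deg v-1\ge\frac{10}{16}$.
If $v$ is flat and $\deg v\ge5$, then it ends with at least $\frac{13}{16}\deg v-4\ge\frac1{16}$.

Suppose that $v$ is flat and $\deg v\le4$.
If a patch had all its flat vertices flat in $\Lambda'$, then the patch and all its neighbors in $\Lambda_1$ would lie in $\Lambda'\subseteq\Lambda_2$.
We could then add it to our maximal family, so there is no such patch.
Hence $\deg v=4$, and any face incident with $v$, which is good, contains a rich vertex.
So $v$ receives at least $\frac1{16}$ by (R3), and it sends nothing.
\end{proof}

By Claims~\ref{claim:faces} and~\ref{claim:vertices}, we have $n'/16-12b\le28\sigma(\Lambda')+60k$.
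This is~\eqref{eq:goal}, so Lemma~\ref{lem:sparse} is proved.

\begin{proof}[Proof of Theorem~\ref{thm:upper2}]
By Lemmas~\ref{lem:sparse} and~\ref{lem:skeleton}, the set $V(\Lambda_2)\cup Q$ has a tidy coloring.
Lemma~\ref{lem:patch} extends it to a tidy coloring of $V(\Lambda_1)\cup Q$.
Lemma~\ref{lem:lobes}, applied to $\Lambda_1$, then gives $(\star)$ for $R_t\setminus D$.
Finally, Lemma~\ref{lem:faces} covers $D$ by pockets and keeps the clustering bounded.
This establishes $(\star)$, and hence Theorem~\ref{thm:ext} for $r=2$.
\end{proof}

\end{document}
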